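\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,amscd}
\title[Towers up to basic double links]{Arithmetically Cohen-Macaulay schemes are towers up to basic double links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13H10, 13C40, 14M05, 14N20, 13F55}

\newcommand{\pp}{\mathbb P}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\fu}{\underline{f}}
\newcommand{\ff}{\mathcal F}
\newcommand{\mm}{\mathcal M}
\newcommand{\sd}{\mathcal S}
\newcommand{\wt}{\widetilde}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\chr}{\operatorname{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
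\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\begin{abstract}
Partial intersections, star configurations and tower schemes on generic forms can be built by attaching complete intersections one at a time along hypersurface sections, and this makes them arithmetically Cohen-Macaulay. We prove a converse in every codimension. A subscheme of $\pp^n$ of codimension $c\ge2$ over an infinite field is arithmetically Cohen-Macaulay if and only if, after finitely many basic double links by complete intersections, its coordinate ring is an iterated extension of complete intersections of codimension $c$. For a union of linear varieties, in particular for a squarefree monomial ideal, the final scheme can be taken to be a reduced and shellable union of complete intersections. Both results rest on a structure theorem for modules: every graded Cohen-Macaulay module of positive codimension becomes an iterated extension of complete intersections once we add to it a free module over a suitable complete intersection.
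\end{abstract}

\maketitle

\section*{Introduction}

Many arithmetically Cohen-Macaulay (aCM) schemes with prescribed invariants have been constructed as unions of complete intersections. Examples are the partial intersections of \cite{RZ}, the $k$-configurations of \cite{GHS} and the star configurations of \cite{GHM}. Favacchio, Ragusa and Zappal\`a \cite{FRZ} unified these constructions in the notion of tower scheme. They then asked for a kind of configuration that accounts for all aCM squarefree monomial ideals. They found one in codimension $2$ and left the higher codimensions open.

Behind this problem lies a broader one: in what sense is an arbitrary aCM scheme made of complete intersections? In codimension $2$ it is in the liaison class of a complete intersection, by the theorem of Gaeta and Peskine--Szpiro \cite{PS}. From codimension $3$ on this is false \cite{HU}. Likewise, a Stanley-Reisner ring is filtered by the coordinate rings of its components exactly when the complex is shellable \cite{Dr}, and from codimension $3$ on there are Cohen-Macaulay complexes which are not shellable.

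We show that the two ideas, taken together, give an answer in every codimension. We call an iterated extension of complete intersections of the same codimension a {\em tower module} (Definition \ref{tower}). We prove that {\em a subscheme of $\pp^n$ of codimension at least $2$ is aCM if and only if finitely many basic double links turn its coordinate ring into a tower module} (Theorem \ref{main}). There is no assumption on the dimension or on the singularities. In particular every even liaison class of aCM schemes, in the classical sense of links by complete intersections, contains a scheme built in this way.

For the configurations considered in \cite{FRZ} we obtain more. {\em An equidimensional union of linear varieties is aCM if and only if finitely many basic double links turn it into a reduced union of complete intersections which can be ordered so that each one meets the union of the preceding ones in a hypersurface section} (Theorem \ref{conf} and Corollary \ref{mon}). This is our answer to the problem of \cite{FRZ}. It is geometric rather than a condition on the index set, and the complete intersections that we add need not be linear. Some departure from the monomial setting is unavoidable, because the aCM property depends on the field (Example \ref{rp}).

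The closest earlier results concern the question, raised in \cite{KM}, whether every aCM scheme can be linked to a complete intersection by Gorenstein links. Nagel and R\"omer \cite{NR} proved this for weakly vertex decomposable complexes. Somasundaram \cite{So} has recently proved it for all Cohen-Macaulay monomial ideals and for aCM schemes of dimension at most one. Following Casanellas, Drozd and Hartshorne \cite{CDH}, he studies filtrations of maximal Cohen-Macaulay modules up to free summands, and we share this point of view. Our statements are of a different kind: only complete intersections occur, both in the links and in the filtration, and the given scheme remains inside the final one. The split case of Lemma \ref{real} is an instance of liaison addition \cite{GM}.

Section 1 fixes the notation and recalls the tools. In Section 2 we introduce tower modules and prove that every graded Cohen-Macaulay module of positive codimension is stably a tower module (Theorem \ref{stable}). In Section 3 we realize extensions of modules by basic double links and deduce the characterizations.

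\section{Notation and preliminaries}

Let $k$ be an infinite field, $R:=k[x_0,\ldots,x_n]$ and $\pp^n:=\operatorname{Proj}R$. Ideals are homogeneous, modules are graded and finitely generated, and maps preserve degrees. For a quotient $A$ of $R$ we write $\gr A$ for the category of such $A$-modules. The {\em twists} of $M$ are the modules $M(a)$. Its {\em components} are the minimal primes of its support, and a component is {\em linear} if it is generated by linear forms.

A {\em complete intersection} of codimension $c$, where $1\le c\le n+1$, is a ring $R/(f_1,\ldots,f_c)$ defined by a regular sequence of forms of positive degree. We use the same name for the subscheme it defines. If $(\fu,ab)$ is a regular sequence, there is an exact sequence
\begin{equation}\label{prod}
0\to \big(R/(\fu,a)\big)(-\deg b)\stackrel{b}{\longrightarrow} R/(\fu,ab)\to R/(\fu,b)\to 0.
\end{equation}
For a Cohen-Macaulay module $M$ of codimension $c$ we set $M^\vee:=\Ext^c_R(M,R)$. This is an exact duality on such modules, and it takes a complete intersection to one of its twists.

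We will often choose general forms in a linear system $\Lambda\subseteq R_e$. If $\Lambda$ generates an ideal of height greater than $i$, its general member avoids any given finite set of primes of height at most $i$. If $R/\gc$ is a complete intersection defined in degrees $d_1\le\ldots\le d_c$, then $\gc_{d_i}$ generates an ideal of height at least $i$, and general forms $b_i\in\gc_{d_i}$ generate $\gc$.

A complete intersection of codimension $c\le n$ is {\em generically smooth} if its equations and the maximal minors of their Jacobian matrix generate an ideal of height greater than $c$. This is an open condition on the equations, and it implies that the ring is reduced. It passes to any subset of the equations, since each component of the larger scheme contains a component of the smaller one.

\begin{lem}\label{bert}
Let $R/\gc$ be a generically smooth complete intersection of codimension $i<n$ (we allow $\gc=0$, $i=0$). Let $\Lambda$ be a linear system such that $\gc+(\Lambda)$ has height at least $i+2$. Suppose that $\chr k=0$, or that $\Lambda=\ga_e$ for an ideal $\ga$ and $e\gg0$. Then $R/(\gc,h)$ is a generically smooth complete intersection for general $h\in\Lambda$.
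\end{lem}
\begin{proof}
The form $h$ avoids the components of $V(\gc)$ and the components of codimension $i+1$ of its singular locus. Hence each generic point of $V(\gc,h)$ is a smooth point of $V(\gc)$ outside the base locus of $\Lambda$. Bertini's theorem \cite[\S6]{Jo} applies on this open set. In the second case this is because $\Lambda$ embeds the complement of $V(\ga)$.
\end{proof}

\begin{dfn}[see \cite{LR}, {\cite[\S3.2]{Mi}}]\label{bdl}
Let $I$ be an ideal of height $c\ge2$, and let $(f_1,\ldots,f_{c-1},g)$ be a regular sequence with $f_1,\ldots,f_{c-1}\in I$. The ideal
$$I':=gI+(f_1,\ldots,f_{c-1})$$
is called a {\em basic double link} of $I$.
\end{dfn}

Since $I':g=I$, there is an exact sequence
\begin{equation}\label{bdls}
0\to (R/I)(-\deg g)\stackrel{g}{\longrightarrow} R/I'\to R/(f_1,\ldots,f_{c-1},g)\to0.
\end{equation}
By the depth lemma, $R/I$ is Cohen-Macaulay if and only if $R/I'$ is. In that case $I$ and $I'$ are linked in two steps by complete intersections.

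Finally we recall three results on triangulated categories. Subcategories are understood to be full and closed under isomorphisms.
\begin{itemize}
\item[(A)] \cite[Theorem 4.4.1]{Bu}, in its graded form. Let $Q$ be a Gorenstein quotient of $R$. The stable category of maximal Cohen-Macaulay $Q$-modules is triangulated. Its shift is the inverse of the syzygy functor $\Omega$, and its triangles come from short exact sequences. The natural functor from it to the quotient of $D^b(\gr Q)$ by the bounded free complexes is a triangle equivalence.
\item[(B)] \cite[Theorem 13.2.8]{KS}. Let $\mm$ be a Serre subcategory of an abelian category $\mathcal A$. Suppose that for every monomorphism $N\to N'$ with $N\in\mm$ there is a map $N'\to N''$, with $N''\in\mm$, which is injective on $N$. Then $D^b(\mm)$ is equivalent to the subcategory of $D^b(\mathcal A)$ of complexes with homology in $\mm$.
\item[(C)] \cite[Theorem 2.1]{Th}. Let $\mathcal P$ be a triangulated subcategory of an essentially small triangulated category $\mathcal D$. If every object of $\mathcal D$ is a direct summand of an object of $\mathcal P$, and the classes of the objects of $\mathcal P$ generate $K_0(\mathcal D)$, then $\mathcal P=\mathcal D$.
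\end{itemize}

\section{Tower modules}

In this section we extend the tower construction from schemes to modules. We then show that, up to adding a direct summand of a very simple kind, it produces every Cohen-Macaulay module.

\begin{dfn}\label{tower}
A {\em tower module} of codimension $c$ is a module $E$ with a filtration $0=E_0\subset E_1\subset\ldots\subset E_t=E$ in which each $E_j/E_{j-1}$ is a twist of a complete intersection $D_j$ of codimension $c$. We call $D_1,\ldots,D_t$ the {\em floors} of $E$, and we allow $t=0$. The tower module is {\em simple} if $D_i$ and $D_j$ have no common component for $i\ne j$.
\end{dfn}

\begin{rem}\label{horse}
A nonzero tower module $E$ is Cohen-Macaulay, and $E^\vee$ is a tower module with the same floors.

Suppose that each floor $D_j$ is a quotient of a ring $G_j=R/\mathfrak g_j$ with $\mathfrak g_jE=0$, and write $E_j/E_{j-1}=D_j(-a_j)$. The maps $G_j(-a_j)\to D_j(-a_j)$ lift to $E_j$. By the snake lemma the lifts give a surjection $\bigoplus_jG_j(-a_j)\to E$ whose kernel is filtered by twists of the modules $\ker(G_j\to D_j)$.
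\end{rem}

For coordinate rings, simple towers have a geometric meaning.

\begin{dfn}\label{shell}
A {\em configuration} of codimension $c$ is a scheme $X=C_1\cup\ldots\cup C_t\subset\pp^n$, with $I_X=\bigcap_j I_{C_j}$, whose {\em pieces} $C_j$ are complete intersections of codimension $c$, no two of them with a common component. It is {\em shellable} if the pieces can be ordered so that for every $j\ge2$ there is a form $F_j$ with
$$I_{C_1\cup\ldots\cup C_{j-1}}+I_{C_j}=I_{C_j}+(F_j).$$
\end{dfn}

When the pieces are coordinate subspaces, this is the usual shellability of the Stanley-Reisner complex. In that case the next proposition is the criterion of Dress \cite{Dr}.

\begin{prp}\label{dress}
Let $I$ be an ideal of height $c\le n$. Then $R/I$ is a simple tower module if and only if $I$ is the ideal of a shellable configuration. The floors correspond to the pieces.
\end{prp}
\begin{proof}
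Given a shellable configuration, set $J_0:=R$ and $J_j:=I_{C_1}\cap\ldots\cap I_{C_j}$. For $j\ge2$ the form $F_j$ is regular modulo $I_{C_j}$, because there are no common components. Hence
$$J_{j-1}/J_j\cong (J_{j-1}+I_{C_j})/I_{C_j}\cong (R/I_{C_j})(-\deg F_j).$$

Conversely, let $R=J_0\supset\ldots\supset J_t=I$ give a simple tower, with $J_{j-1}/J_j$ a twist of $R/\gc_j$. Every associated prime $\gp$ of $R/J_j$ is a component of exactly one $R/\gc_i$ with $i\le j$, and localizing the filtration gives $(J_j)_\gp=(\gc_i)_\gp$. So $J_j=\gc_1\cap\ldots\cap\gc_j$. Since $J_{j-1}=J_j+(F_j)$ for some form $F_j$, we get $J_{j-1}+\gc_j=\gc_j+(F_j)$.
\end{proof}

\begin{rem}
Let $\bigcap_{\alpha\in T}I_\alpha$ be the ideal of a tower scheme in the sense of \cite{FRZ}, where $I_\alpha=(f_{1a_1},\ldots,f_{ca_c})$ for $\alpha=(a_1,\ldots,a_c)$. Order $T$ lexicographically, starting from the last coordinate. Let $F_\alpha$ be the product of the forms $f_{ji}$ such that $i<a_j$ and some element of $T$ ends with $(i,a_{j+1},\ldots,a_c)$. Then $F_\alpha\in I_\beta$ for every $\beta$ preceding $\alpha$. By the tower property, replacing $a_j$ with such an $i$ gives an element of $T$ preceding $\alpha$. So the order is a shelling as soon as any two factors of $F_\alpha$ form a regular sequence modulo $I_\alpha$, which is the case for generic families when $c<n$.
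\end{rem}

We will use full boxes of complete intersections, allowing the forms to be repeated.

\begin{dfn}
For $1\le i\le c$ let $\ff_i=(f_{i1},\ldots,f_{im_i})$ be a family of forms. Suppose that all the rings $R/(f_{1a_1},\ldots,f_{ca_c})$ are complete intersections. We call them the {\em cells} of the {\em grid}
$$Q:=R\Big/\Big(\prod_jf_{1j},\ \ldots,\ \prod_jf_{cj}\Big).$$
The grid is {\em linear} if all the $f_{ij}$ are linear. A {\em $Q$-tower} is a $Q$-module which is a tower module whose floors are cells of $Q$.
\end{dfn}

\begin{lem}\label{grid}
\begin{itemize}
\item[1)] If $C$ is a cell of a grid $Q$, then $\ker(Q\to C)$ is a tower module whose floors are the remaining cells, one for each index. In particular $Q$ is a $Q$-tower.
\item[2)] Let $\ga$ be an ideal of height at least $c$. Any finite set of complete intersections of codimension $c$ occurs among the cells of a grid $R/\gq$ with $\gq\subseteq\ga$.
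\item[3)] If moreover the components of $R/\ga$ are linear, there is a linear grid $R/\gq$ of codimension $c$ with $\gq\subseteq\ga$.
\end{itemize}
\end{lem}
\begin{proof}
1) If some family has more than one member, split it into two subfamilies with products $a$ and $b$, where $b$ contains the form belonging to $C$. Now use (\ref{prod}) and induction on the number of forms.

2) Let $R/\gc_1,\ldots,R/\gc_s$ be the given rings. After adding one more, we may assume $\gc_s\subseteq\ga$. Let $d_{1j}\le\ldots\le d_{cj}$ be the degrees of the generators of $\gc_j$. For $i=1,\ldots,c$ in turn, choose general forms $f_{ij}\in(\gc_j)_{d_{ij}}$. Each $f_{ij}$ avoids the minimal primes of all the ideals $(f_{1a_1},\ldots,f_{i-1,a_{i-1}})$, which have height $i-1$. So we obtain a grid $R/\gq$. Moreover $\gc_j=(f_{1j},\ldots,f_{cj})\supseteq\gq$ for every $j$.

3) Inside each minimal prime of $\ga$ choose an ideal $\gc_j$ generated by $c$ independent linear forms. Choosing the $f_{ij}$ as in 2), we get a linear grid whose equations lie in $\sqrt{\ga}$. Now repeat each form sufficiently many times.
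\end{proof}

\begin{prp}\label{key}
Let $Q$ be a grid and $M$ a maximal Cohen-Macaulay $Q$-module. Suppose that $M$ lies in the triangulated subcategory of $D^b(\gr Q)$ generated by the twists of the cells. Then $M\oplus F$ is a $Q$-tower for some free $Q$-module $F$.
\end{prp}
\begin{proof}
Let $\mathcal T$ be the class of modules $N$ such that $N\oplus F$ is a $Q$-tower for some free $Q$-module $F$. Free modules are $Q$-towers, so $\mathcal T$ is closed under stable isomorphism. It is also closed under extensions.

Let $E$ be a $Q$-tower. Remark \ref{horse} with $G_j=Q$, together with Lemma \ref{grid}, item 1, gives a free cover of $E$ whose kernel is a $Q$-tower. Hence $\mathcal T$ is closed under $\Omega$. It is closed under $N\mapsto N^*:=\Hom_Q(N,Q)$, since $N^*$ is a twist of $N^\vee$. As $\Omega^{-1}N=(\Omega (N^*))^*$, it is closed under $\Omega^{-1}$ too.

Thus $\mathcal T$ is a triangulated subcategory of the stable category, and it contains the twists of the cells. By (A) it contains $M$.
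\end{proof}

It remains to find a grid to which Proposition \ref{key} applies. Let $\mm^c$ be the category of $R$-modules of codimension at least $c$. The following lemma is the graded version of a well known fact (compare \cite{CF}, \cite{Sm}). We include the proof.

\begin{lem}\label{kz}
For $1\le c\le n+1$, the group $K_0(\mm^c)$ is generated by the twists of the complete intersections of codimension $c$.
\end{lem}
\begin{proof}
Let $H$ be the subgroup they generate. We use descending induction on $c$. For $c=n+1$ the twists of $k$ suffice.

Let $c\le n$. A complete intersection of codimension $c+1$ is the cokernel of an injection between two twists of one of codimension $c$. So, by induction, $H$ contains the classes of all the modules in $\mm^{c+1}$. If $\gp$ is a prime of height $c$, multiplication by a linear form outside $\gp$ shows that all the twists of $R/\gp$ are congruent modulo $H$. By prime filtrations, we get a surjection from the group of cycles of codimension $c$ on $\pp^n$ onto $K_0(\mm^c)/H$ which sends the cycle of a module to its class. It is therefore enough to show that the cycles of complete intersections generate all cycles.

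Every cycle is rationally equivalent to a multiple of a linear variety \cite[Example 1.9.3]{Fu}. So we need only consider the divisor of a rational function $p/q$ on a variety $W_0$ of codimension $c-1$. By prime avoidance there is a complete intersection $Y$ of codimension $c-1$ having $W_0$ as a component of multiplicity one (for $c=1$ take $Y=\pp^n$). Let $W_1,\ldots,W_r$ be its other components. Choose forms $e_i$ vanishing on $W_j$ for $j\ne i$ but not on $W_i$, with degrees such that
$$a:=e_0p+e_1+\ldots+e_r,\qquad b:=e_0q+e_1+\ldots+e_r$$
are forms of the same positive degree. They vanish on no component of $Y$. The function $a/b$ restricts to $p/q$ on $W_0$ and to $1$ on the other components. By \cite[Lemma 1.7.2]{Fu},
$$\operatorname{div}(p/q)=[Y\cap V(a)]-[Y\cap V(b)].\qedhere$$
\end{proof}

\begin{lem}\label{gen}
For every $M\in\mm^c$ there is a grid $Q$ of codimension $c$ such that $M$ is a $Q$-module and lies in the triangulated subcategory of $D^b(\gr Q)$ generated by the twists of the cells. If the components of $M$ are linear, $Q$ can be taken linear.
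\end{lem}
\begin{proof}
Suppose first that the components are linear. By Lemma \ref{grid}, item 3, $M$ is a module over a linear grid $Q$. The minimal primes of $Q$ are the ideals of the cells, and some product of them kills $M$. So $M$ is filtered by modules over the cells. Each cell is a polynomial ring, over which every module has a finite free resolution. This proves the linear case.

In general, let $\mathcal P$ be the class of bounded complexes $P$ over $\mm^c$ with the following property. There are finitely many complete intersections $C_j$ of codimension $c$ and an ideal $\ga$ of height at least $c$, killing the $C_j$ and the terms of $P$, such that $P$ lies in the triangulated subcategory of $D^b(\gr R/\ga)$ generated by the twists of the $C_j$. The property persists if we enlarge the list and shrink $\ga$. Hence $\mathcal P$ is closed under shifts, cones of chain maps, and quasi-isomorphisms in either direction. It is therefore a triangulated subcategory of $D^b(\mm^c)$, and it contains all twists of complete intersections of codimension $c$.

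We claim that $\mathcal P=D^b(\mm^c)$. Let $N\subseteq N'$ be modules with $N\in\mm^c$, and let $\mathfrak b$ be the annihilator of $N$. By the Artin-Rees lemma $N$ embeds in $N'/\mathfrak b^jN'$ for $j\gg0$. So (B) identifies $D^b(\mm^c)$ with the category of bounded free $R$-complexes $P$ with homology in $\mm^c$.

For such a $P$ we use the familiar Koszul argument (see \cite{Ne}). The module $H^0(\Hom_R(P,P))$ lies in $\mm^c$, so there is a regular sequence $\fu=(f_1,\ldots,f_c)$ whose members act on $P$ by null-homotopic maps. Tensoring with the Koszul complexes of the $f_i$ one at a time, we see that $P$ is a direct summand of $P\otimes_RR/(\fu)$ in the derived category. The latter is a bounded complex of sums of twists of $R/(\fu)$, so it belongs to $\mathcal P$. Since $K_0(D^b(\mm^c))=K_0(\mm^c)$, the claim follows from Lemma \ref{kz} and (C).

In particular $M\in\mathcal P$. We conclude by applying Lemma \ref{grid}, item 2, to the corresponding $\ga$ and $C_j$.
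\end{proof}

We can now prove the structure theorem for modules.

\begin{thm}\label{stable}
Let $M$ be an $R$-module of codimension $c\ge1$. Then $M$ is Cohen-Macaulay if and only if there are a grid $Q$ of codimension $c$ and a free $Q$-module $F$ such that $M\oplus F$ is a $Q$-tower. If the components of $M$ are linear, $Q$ can be taken linear.
\end{thm}
\begin{proof}
A nonzero direct summand of a tower module is Cohen-Macaulay. The converse follows from Lemma \ref{gen} and Proposition \ref{key}.
\end{proof}

\begin{rem}
By the horseshoe lemma, $M\oplus F$ then has a free resolution over $R$ whose differentials are block triangular, with Koszul complexes of length $c$ on the diagonal.
\end{rem}

\section{Basic double links: a characterization of the aCM property}

From now on $2\le c\le n$. We want to turn Theorem \ref{stable} into a statement about schemes. The following example shows what cannot be expected.

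\begin{exm}\label{rp}
Let $I\subset k[x_0,\ldots,x_5]$ be the Stanley-Reisner ideal of the six-vertex triangulation of the real projective plane. It has height $3$, and it is aCM exactly when $\chr k\ne2$ \cite{Re}. So in codimension $3$ no condition on the support of the primary decomposition which ignores the field can characterize the aCM property.

The complex is not shellable. Nor can basic double links by monomials turn $I$ into the ideal of a shellable complex. Indeed, the same links and the same shelling would exist in characteristic $2$, and by (\ref{bdls}) they would force $I$ to be aCM there.
\end{exm}

Once arbitrary forms are allowed, two basic double links can realize a prescribed extension by a complete intersection.

\begin{lem}\label{real}
Let $R/J$ be Cohen-Macaulay of codimension $c$, and let $G=R/(f_1,\ldots,f_{c-1},g)$ be a complete intersection with $f_1,\ldots,f_{c-2}\in J$. Let
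$$0\to E\to E'\to G(-a)\to0$$
be an exact sequence with $E\subseteq R/J$ and $(f_1,\ldots,f_{c-1})E'=0$. Then there are an ideal $J'\supseteq(f_1,\ldots,f_{c-2})$, obtained from $J$ by two basic double links, and complete intersections $V,W$ of codimension $c$ with the following properties.
\begin{itemize}
\item[1)] A twist of $E'$ embeds in $R/J'$, and the cokernel has a filtration whose three factors are twists of $(R/J)/E$, $V$ and $W$.
\item[2)] If $g$ is regular on $R/J$, no two of $R/J$, $G$, $V$, $W$ have a common component.
\item[3)] If $g$ is regular on $R/J$ and $G$ is generically smooth, then $V$ and $W$ are generically smooth.
\end{itemize}
\end{lem}
\begin{proof}
Write $\fu:=(f_1,\ldots,f_{c-2})$ and $f:=f_{c-1}$. Let $\varepsilon\in E'_a$ lift the generator of $G(-a)$, and let $z\in R_{a+\deg g}$ represent the element $g\varepsilon$ of $E$. Then $fz\in J$. The module $E'$ is obtained from $E$ by adjoining the generator $\varepsilon$ with the relations
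\begin{equation}\label{rel}
(\fu,f)\varepsilon=0,\qquad g\varepsilon=z.
\end{equation}

Choose a general form $w\in J$ of large degree, and then a general form $v$ of much larger degree. The sequence $(\fu,g,w,v)$ is regular. Let $s$ be a general form of degree $\deg v+a+\deg g-\deg w$, which is large, and set
$$m:=vz+ws.$$
The form $m$ avoids any given finite set of primes which do not contain $w$. In particular $(\fu,g,m)$ is a regular sequence. We define
\begin{align*}
J_1&:=vJ+(\fu,w), & V&:=R/(\fu,w,v),\\
J'&:=gJ_1+(\fu,fm), & W&:=R/(\fu,m,g).
\end{align*}
Since $fm=vfz+wfs\in J_1$, both steps are basic double links.

1) We omit the twists. Send $x\in E$ to $gvx\in R/J'$, and send $\varepsilon$ to $m$. Both assignments raise degrees by $\deg g+\deg v$. They respect (\ref{rel}), because $(\fu,f)m\subseteq J'$ and $gm-gvz=gws\in J'$. Using (\ref{bdls}) we obtain a commutative diagram with exact rows
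$$\begin{CD}
0@>>>E@>>>E'@>>>G@>>>0\\
@. @VV{v}V @VVV @VV{m}V\\
0@>>>R/J_1@>{g}>>R/J'@>>>R/(\fu,fm,g)@>>>0.
\end{CD}$$
By (\ref{bdls}) the left map is injective, and its cokernel has submodule $(R/J)/E$ with quotient $V$. By (\ref{prod}) the right map is injective with cokernel $W$. The snake lemma gives the assertion.

2) The components of $G$ and of $W$ contain $g$, while those of $R/J$ and of $V$ do not. The form $v$ avoids the components of $R/J$. Finally, the components of $G$ do not contain $J$, so they are avoided by $w$ and hence by $m$.

3) The rings $R/(\fu)$ and $R/(\fu,g)$ are generically smooth. The ideal $J$ has height $c$, and $J+(g)$ has height $c+1$. By Lemma \ref{bert} the rings $R/(\fu,w)$, $V$, $R/(\fu,g,w)$ and $R/(\fu,g,s)$ are generically smooth. The last two have no common component, so $R/(\fu,g,ws)$ is generically smooth. By openness the same holds for $R/(\fu,g,\lambda vz+ws)$ for some $\lambda\in k\setminus\{0\}$. So $W$ is generically smooth for the choice $s/\lambda$, and therefore for a general choice of $s$.
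\end{proof}

\begin{thm}\label{main}
Let $X\subset\pp^n$ be a closed subscheme of codimension $c\ge2$. Then $X$ is aCM if and only if there is an ideal $J$, obtained from $I_X$ by finitely many basic double links, such that $R/J$ is a tower module.
\end{thm}
\begin{proof}
If $R/J$ is a tower module it is Cohen-Macaulay, and by (\ref{bdls}) so is $R/I_X$.

Conversely, let $M:=R/I_X$ be Cohen-Macaulay. By Theorem \ref{stable} there are a complete intersection $Q=R/(f_1,\ldots,f_{c-1},g)$, with equations in $I_X$, and integers $a_1,\ldots,a_r$ such that the last of the modules
$$E_j:=M\oplus Q(-a_1)\oplus\ldots\oplus Q(-a_j),\qquad 0\le j\le r,$$
is a tower module. Starting from $E_0=R/I_X$, apply Lemma \ref{real} successively to suitable twists of the split sequences
$$0\to E_{j-1}\to E_j\to Q(-a_j)\to0.$$
This is possible because $f_1,\ldots,f_{c-2}$ stay in the ideal at each step. After $2r$ basic double links we reach an ideal $J$ such that $R/J$ contains a twist of $E_r$, and the quotient is a tower module with $2r$ floors. Hence $R/J$ is a tower module.
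\end{proof}

\begin{cor}
In any codimension $c\ge2$, every even liaison class of aCM subschemes of $\pp^n$, with respect to links by complete intersections, contains a scheme whose coordinate ring is a tower module.
\end{cor}

The tower just constructed is in general not simple, because every copy of $Q$ contains $X$. To obtain a shelling we need a different argument. We will apply Theorem \ref{stable} in codimension $c+1$, to the module which describes how the pieces of a configuration are glued. We will then remove the floors of that module one at a time, by means of the following lemma.

\begin{lem}\label{cover}
Let $R/J$ be Cohen-Macaulay of codimension $c$, let $D=R/\gd$ be a complete intersection of codimension $c+1$, and let $\ga$ be an ideal of height $c+1$. There is a complete intersection $G=R/(f_1,\ldots,f_{c-1},g)$, with equations in $\ga\cap\gd$, such that
\begin{itemize}
\item[1)] $f_1,\ldots,f_{c-1}\in J$ and $g$ is regular on $R/J$;
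\item[2)] $K:=\ker(G\to D)$ is a simple tower module of codimension $c$ with the same components as $G$;
\item[3)] if $\chr k=0$ or $\gd$ is generated by linear forms, then $G$ and the floors of $K$ are generically smooth.
\end{itemize}
\end{lem}
\begin{proof}
Let $d_0\le\ldots\le d_c$ be the degrees of the generators of $\gd$, and let $e\gg0$. Choose general forms
$$b_i\in\gd_{d_i}\ \ (0\le i\le c),\qquad u_i\in(\ga\cap J)_e\ \ (1\le i<c),\qquad u_c\in\ga_e.$$
Then $\gd=(b_0,\ldots,b_c)$. Set $f_i:=b_iu_i$ for $1\le i<c$ and $g:=b_cu_c$. The conditions imposed below are open, so we may check them separately.

For $1\le i\le c$, the linear systems of $b_i$ and of $u_i$ both generate ideals of height at least $i+1$. In particular $b_c$ and $u_c$ avoid the components of $R/J$, which gives 1).

It also follows that a subset of $\{b_1,u_1,\ldots,b_c,u_c\}$ is a regular sequence if, for every $i$, it has at most $i+1$ members of index at most $i$. Indeed, when the subset is ordered by index, a member of index $i$ is preceded by at most $i$ forms. So the families $\ff_i=(b_i,u_i)$ define a grid $G$. The equations of two different cells include a regular sequence of length $c+1$, so these cells have no common component.

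Let $C:=R/(b_1,\ldots,b_c)$, which is a cell. Since $D=C/(b_0)$, there is an exact sequence
$$0\to\ker(G\to C)\to K\to C(-d_0)\to0.$$
By Lemma \ref{grid}, $K$ is a tower module in which each cell occurs once as a floor. This gives 2).

For 3) it is enough to treat the cells, because at each of its components $G$ agrees locally with a cell. If $\chr k=0$, apply Lemma \ref{bert} to the equations of a cell in order of index.

Now let $\gd$ be generated by linear forms. The $b_i$ occurring in a given cell define a linear variety. We cut it with the $u_j$ occurring in the cell, in order of index, and check the height condition of Lemma \ref{bert}. It is clear when $j=c$, and also when the scheme being cut has codimension at most $c-2$. In the remaining case $j<c$ and $u_j$ is the last equation. Then $b_c$ is among the previous ones, and $(\ga\cap J)+(b_c)$ has height $c+1$, as required.
\end{proof}

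We come to the characterization of aCM configurations.

\begin{thm}\label{conf}
Let $X=C_1\cup\ldots\cup C_t\subset\pp^n$ be a configuration of codimension $c\ge2$. Then $X$ is aCM if and only if finitely many basic double links transform it into a shellable configuration $X'$.

In this case $X'$ can be chosen with $C_1,\ldots,C_t$ among its pieces. If the $C_j$ are linear varieties, or if $X$ is reduced and $\chr k=0$, then $X'$ can also be chosen reduced.
\end{thm}
\begin{proof}
The condition is sufficient by Proposition \ref{dress} and Theorem \ref{main}. Suppose that $X$ is aCM. We may assume $t\ge2$. Consider the exact sequence
\begin{equation}\label{glue}
0\to M\to\wt M\to T\to0,\qquad M:=R/I_X,\quad \wt M:=\bigoplus_jR/I_{C_j}.
\end{equation}
The support of $T$ consists of the primes containing at least two of the $I_{C_j}$. So $T\ne0$ and $\dim T\le\dim M-1$. By the depth lemma $T$ is Cohen-Macaulay of codimension $c+1$.

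By Theorem \ref{stable} there are a grid $Q=R/\ga$ of codimension $c+1$ and a free $Q$-module $F$ such that $T\oplus F$ is a $Q$-tower. If the $C_j$ are linear, so are the components of $T$, and we take $Q$ linear.

Call a pair $(J,E)$ {\em admissible} if $J$ is obtained from $I_X$ by basic double links, and a twist of $E$ is embedded in $R/J$ so that the cokernel is a simple tower module of codimension $c$ having no component in common with $E$. The pair $(I_X,M)$ is admissible. Lemma \ref{real} gives the following rule.

\begin{itemize}
\item[$(*)$] Let $(J,E)$ be admissible. Let $G=R/(f_1,\ldots,f_{c-1},g)$ be given by Lemma \ref{cover} for $J$, $\ga$ and a cell $D$ of $Q$. If $0\to E\to E'\to G(-a)\to0$ is exact and $(f_1,\ldots,f_{c-1})E'=0$, then there is an admissible pair $(J',E')$.
\end{itemize}
Note that in $(*)$ the ring $G$ has no component in common with $E$, since $g$ is regular on $R/J$.

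\smallskip
{\em Step 1. There are an admissible pair $(J,E)$ and an exact sequence
\begin{equation}\label{state}
0\to E\to\wt E\stackrel{\pi}{\longrightarrow} N\to0,
\end{equation}
where $N$ is a $Q$-tower and $\wt E$ is a simple tower module of codimension $c$ having all the $R/I_{C_j}$ among its floors.}

The module $F^\vee$ is free over $Q$, so it is a $Q$-tower. Let $D_1(-a_1),\ldots,D_r(-a_r)$ be the factors of its filtration. Start from $(I_X,M)$. For $j=1,\ldots,r$ in turn, choose $G_j$ by Lemma \ref{cover} for the current ideal, $\ga$ and $D_j$. Then apply $(*)$ to the split extension by $G_j(-a_j)^\vee$, which is a twist of $G_j$. We reach an admissible pair $(J,E)$ with
$$E=M\oplus P^\vee,\qquad P:=\bigoplus_jG_j(-a_j),$$
and no two of $M,G_1,\ldots,G_r$ have a common component.

The equations of the $G_j$ kill $F^\vee$. By Remark \ref{horse} and Lemma \ref{cover} there is an exact sequence $0\to L\to P\to F^\vee\to0$, where $L$ is a simple tower module of codimension $c$ with the same components as $P$. Since $F^\vee$ is Cohen-Macaulay of codimension $c+1$ or zero, the long exact sequence of $\Ext_R(-,R)$ reduces to
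$$0\to P^\vee\to L^\vee\to F\to0.$$
Its direct sum with (\ref{glue}) is the required sequence, with $\wt E=\wt M\oplus L^\vee$ and $N=T\oplus F$.

\smallskip
{\em Step 2. If $N\ne0$, the data of Step 1 can be replaced by data of the same kind in which $N$ has one floor less.}

Write $0\to N'\to N\to D(-a)\to0$, where $D$ is the top floor. Choose $G$ by Lemma \ref{cover} for $J$, $\ga$ and $D$, and let $K:=\ker(G\to D)$. Since the equations of $G$ kill $N$, the surjection $G(-a)\to D(-a)$ lifts to a map $\psi:G(-a)\to N$. Set
$$\Phi:=(\pi,\psi):\wt E\oplus G(-a)\to N,\qquad E':=\ker\Phi,\qquad\wt E':=\Phi^{-1}(N').$$
The maps $\pi$ and $G\to D$ are surjective, so the two projections and $\Phi$ give exact sequences
\begin{gather}
0\to E\to E'\to G(-a)\to0,\label{s1}\\
0\to K(-a)\to\wt E'\to\wt E\to0,\label{s2}\\
0\to E'\to\wt E'\to N'\to0.\label{s3}
\end{gather}
By (\ref{state}) the modules $E$ and $\wt E$ have the same components, and none of them is a component of $K$. So (\ref{s2}) shows that $\wt E'$ is a simple tower module, whose floors are those of $\wt E$ and of $K$.

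Next we check that $J\wt E=0$. If $h\in J$ is a form, then $hE=0$, so $h\wt E$ is a quotient of a twist of $N$. It is thus a submodule of $\wt E$ of codimension greater than $c$, and it must vanish. Hence $f_1,\ldots,f_{c-1}$ kill $\wt E\oplus G(-a)$, and therefore $E'$. Applying $(*)$ to (\ref{s1}) we get an admissible pair $(J',E')$, and (\ref{s3}) takes the place of (\ref{state}).

\smallskip
{\em Step 3. Conclusion.} After finitely many applications of Step 2 we have $N=0$, so $E=\wt E$ is a simple tower module. Since $(J,E)$ is admissible, $R/J$ is a simple tower module too. By Proposition \ref{dress}, $J$ is the ideal of a shellable configuration $X'$ having the $C_j$ among its pieces.

Each of the other pieces is either a floor of a kernel $K$ from Lemma \ref{cover} or one of the rings $V,W$ from Lemma \ref{real}. If $Q$ is linear or $\chr k=0$, all of them are generically smooth, by item 3 of these lemmas. So in these cases $X'$ is reduced whenever $X$ is.
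\end{proof}

We finish with the case asked for in \cite{FRZ}. The aCM property is insensitive to field extensions, so over a finite field the criterion can be applied after passing to the algebraic closure.

\begin{cor}\label{mon}
Let $\sd$ be a nonempty family of subsets of $\{0,\ldots,n\}$ of cardinality $c$, where $2\le c\le n$, and let
$$I_\sd:=\bigcap_{\{a_1,\ldots,a_c\}\in\sd}(x_{a_1},\ldots,x_{a_c}).$$
Then $I_\sd$ is aCM if and only if finitely many basic double links transform it into the ideal of a reduced shellable configuration having all the coordinate subspaces indexed by $\sd$ among its pieces.
\end{cor}
\begin{proof}
Apply Theorem \ref{conf} to the configuration of these subspaces.
\end{proof}

\end{document}
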